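\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,enumerate}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\calO}{\mathcal{O}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{remark}
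\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{The equation $x^{11}+y^{11}=z^n$ and reduction to CM forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every integer $n\ge2$, all non-trivial primitive solutions of $x^{11}+y^{11}=z^n$ satisfy $22\mid xy$. Billerey, Chen, Dieulefait and Freitas had excluded the solutions in which $x+y$ is divisible by $2$ or $11$. We also show that the Frey representation of any remaining solution is that of a trivial solution. For large prime exponents, this reduces the equation to the Cartan case of Darmon's big image conjecture. The elimination step is carried out by hand, using the symmetries of a Hecke graph.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Fermat equations of signature $(r,r,p)$}

An integer solution $(a,b,c)$ of $x^r+y^r=z^n$ is called \emph{non-trivial} if $abc\ne0$ and \emph{primitive} if $\gcd(a,b,c)=1$. Darmon~\cite{Dar} proposed to study these solutions, for a prime $r\ge5$, through abelian varieties of $\GL_2$-type over $\Q(\zeta_r)^+$. Billerey, Chen, Dieulefait and Freitas developed this approach and applied it to
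\begin{equation}\label{E:main}
x^{11}+y^{11}=z^n .
\end{equation}

\begin{theorem}[{\cite[Theorem 1.5]{BCDF1}}]\label{T:BCDF}
Let $n\ge 2$. If $(a,b,c)$ is a non-trivial primitive solution of~\eqref{E:main}, then $2\nmid a+b$ and $11\nmid a+b$.
\end{theorem}

Results of this kind are now known for other values of $r$. Freitas and Najman~\cite{FN} treat a set of prime exponents of positive density. Mocanu~\cite{Moc} excludes even $c$ for certain $r$ and large prime exponents. Best, Dahmen and Freitas~\cite{BDF} exclude $13\mid c$ for $r=13$ and all exponents. The Legendre descent of~\cite{BCDF3} excludes odd $c$ divisible by $r$, for large prime exponents, when $r<3000$ and $2$ is inert in $\Q(\zeta_r)^+$.

In all these results $c$ has a factor in common with $2r$. The other solutions are harder to reach, because the trivial solutions with $ab=0$ lie among them. For $r=11$, the class $2\nmid a+b$, $11\nmid ab(a+b)$ contains no trivial solution, but it is left open in \cite[\S10.1]{BCDF1}, as the required space of Hilbert newforms could not be computed.

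The trivial solutions with $ab=0$ give rise to newforms with complex multiplication (CM). Darmon's program disposes of these by a big image conjecture \cite[Conjecture 4.1]{Dar}. We state its Cartan case for $r=11$, following \cite[Conjecture 1.3]{BCDF1}. Throughout, $K=\Q(\zeta_{11})^+$.

\begin{conjecture}\label{C:Cartan}
There is a constant $C_K$ with the following property. Let $A/\Q$ be an abelian variety of dimension $5$ with $\End_K(A)\otimes\Q=\End_{\overline K}(A)\otimes\Q\simeq K$. If $\fp$ is a prime of $K$ of norm greater than $C_K$, then the image of $\rhobar_{A,\fp}:G_K\to\GL_2(\F_\fp)$ does not lie in the normalizer of a Cartan subgroup.
\end{conjecture}

To use the conjecture one must first eliminate all newforms without CM. This was done for $r=5$ in \cite[Theorem 1.8]{BCDF1} and for $r=7$ in~\cite{BCDF2}.

\subsection{Diophantine results}

Our first theorem settles the class left open, for all exponents.

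\begin{theorem}\label{T:main}
Let $n\ge2$ be an integer. Every non-trivial primitive solution $(a,b,c)$ of $x^{11}+y^{11}=z^n$ satisfies $22\mid ab$.
\end{theorem}

Thus, modulo $2$ and modulo $11$, the point $(a:b)$ agrees with that of a trivial solution. Of the $36$ points of $\mathbb{P}^1(\Z/22\Z)$, Theorem~\ref{T:BCDF} excludes $14$ and Theorem~\ref{T:main} excludes $32$.

Our second theorem is the reduction to CM forms for $r=11$. Let $J$ be the Frey variety of Section~\ref{S:Frey}. Its counterpart for the trivial solution $(0,1,1)$ is the Jacobian $J_0$ of the Fermat quotient
\[
C_0:\ y^{11}=u^{-1}(1-u)^{-3},
\]
which has CM by $\Q(\zeta_{11})$.

\begin{theorem}\label{T:CM}
Let $p\notin\{2,3,11\}$ be a prime and $(a,b,c)$ a non-trivial primitive solution of $x^{11}+y^{11}=z^p$. After interchanging $a$ and $b$ if necessary, we have $11\mid a$ and $\rhobar_{J,\fp}\simeq\rhobar_{J_0,\fp}$ for every prime $\fp\mid p$ of $K$. This representation is absolutely irreducible.
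\end{theorem}

\begin{corollary}\label{C:conditional}
Conjecture~\ref{C:Cartan} implies that $x^{11}+y^{11}=z^p$ has no non-trivial primitive solution for all sufficiently large primes $p$.
\end{corollary}

We do not solve~\eqref{E:main} unconditionally. What remains is to distinguish $\rhobar_{J,\fp}$ from the representation of the trivial solution, and we have not been able to do this.

\subsection{The method}

The Frey hyperelliptic curve used in~\cite{BCDF1} is an odd Frey variety in Darmon's terminology. We use an even one, in the hypergeometric form given by Golfieri Madriaga and Pacetti~\cite{GP}. Its modularity follows from a recent theorem of Mocanu, Pacetti and Villagra Torcomian~\cite{MPV}. This choice has three advantages. The Serre level divides $\fq^3$, where $\fq$ is the prime of $K$ above $11$. The trace of Frobenius at $2$ is always zero. Finally, the local representation at $\fq$ detects whether $11\mid ab$.

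It is then enough to know the eigenvalues of the Hecke operator at $2$ in levels $\fq^2$ and $\fq^3$. As is usual (see~\cite{DV}), we realize this operator on a finite graph by means of a definite quaternion algebra. The action of $\Gal(K/\Q)$ makes this graph so symmetric that its spectrum can be read off from Gaussian periods of $\F_{121}$. We use Theorem~\ref{T:BCDF}, but no further machine computation.

\subsection{Organisation of the paper and notation}

Section~\ref{S:Frey} introduces the Frey variety and Section~\ref{S:local} studies it at $\fq$. Section~\ref{S:LL} deals with modularity and level lowering, and Section~\ref{S:elim} with elimination. The results above are proved in Section~\ref{S:proofs}.

We write $\zeta=\zeta_{11}$ and $L=\Q(\zeta)$. We let $\fl$ be the prime of $L$ above $11$ and $\eta$ the quadratic character of $L/K$. The field $L$ has class number one and $K$ has narrow class number one. The prime $2$ is inert in $L$. A \emph{newform} is a Hilbert newform over $K$ of parallel weight $2$ and trivial character, and $a_2(g)$ is its eigenvalue at the prime $2\calO_K$, of norm $32$. The absolute Galois group of a field $F$ is $G_F$.

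\section{The Frey variety}\label{S:Frey}

Let $p\notin\{2,3,11\}$ be a prime and $(a,b,c)$ a non-trivial primitive solution of~\eqref{E:main} with $n=p$. By Theorem~\ref{T:BCDF}, $ab$ is even and $\gcd(c,22)=1$. Put
\[
s=-(a/b)^{11},\qquad\text{so that}\qquad 1-s=c^p/b^{11}.
\]
Then $s$ is an $11$th power and $s\not\equiv1\pmod{11}$. Interchanging $a$ and $b$ inverts $s$, so we may and do assume that
\begin{equation}\label{E:normal}
s\in\Z_{11}\quad\text{and}\quad s\equiv 0,\ 4,\ 6,\ 8,\ 9\ \text{or}\ 10\pmod{11}.
\end{equation}

\subsection{Construction}

Let $C/\Q$ be the smooth projective curve of genus $10$ given by
\[
C:\ y^{11}=f(u),\qquad f(u)=\frac1{s^2u}\left(\frac{1-su}{1-u}\right)^3 .
\]
It has the automorphism $[\zeta]:(u,y)\mapsto(u,\zeta y)$. Since $f(1/(su))=1/f(u)$, it also has the involution $w:(u,y)\mapsto(1/(su),1/y)$, and $w[\zeta]w=[\zeta]^{-1}$. The Frey variety is
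\[
J=\Jac(C/\langle w\rangle).
\]
For $k\in\F_{11}^*$, the $\zeta^k$-eigenspace $V_k$ of $[\zeta]$ on $V_p(\Jac C)\otimes\Qbar_p$ has dimension $2$, and $w$ interchanges $V_k$ and $V_{-k}$. Hence $J$ has dimension $5$, and $[\zeta]+[\zeta]^{-1}$ defines an embedding $K\hookrightarrow\End_K(J)\otimes\Q$. In the same way $K$ acts on $J_0$.

Fix $\fp\mid p$ and an embedding $\Qbar\hookrightarrow\Qbar_p$ inducing it. Put $\rho=\rho_{J,\fp}\otimes\Qbar_p$ and let $\rhobar$ be its reduction. Then $\rho|_{G_L}\simeq V_1$, and $\det\rho$ is the cyclotomic character \cite[Theorem 2.8]{BCDF1}.

The curve $C$ is Euler's curve for the hypergeometric motive
\[
\mathcal H=\mathcal H\big((\tfrac1{11},-\tfrac1{11}),(\tfrac2{11},-\tfrac2{11})\,\big|\,s\big),
\]
denoted $\mathcal H^+_{3,2}$ in~\cite{GP}. Over $L$, the realizations of $\mathcal H$ are the $V_k$, up to a Tate twist. Its local monodromy has order $11$ at $s=0,\infty$ and is unipotent at $s=1$. As $L/K$ is unramified outside $\fq$, the results of \cite[\S4]{GP} give the following.

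\begin{proposition}[Golfieri Madriaga--Pacetti]\label{P:GP}
The compatible system of $J/K$ is unramified at the primes not dividing $11c$. At the primes dividing $c$, inertia acts unipotently and non-trivially. The representation $\rhobar$ is unramified outside $11p$ and finite at the primes above $p$.
\end{proposition}

Since $ab\neq0$, we have $|c|>1$. So $J$ has a prime of multiplicative reduction. Together with Faltings' semisimplicity theorem, this shows that each two-dimensional representation attached to $J$ stays irreducible on every open subgroup of $G_K$.

\subsection{The trace at $2$}\label{SS:two}

We shall use the following standard fact; see~\cite{DDM}. Let $Y$ be a curve of genus at least $2$ over a local field $F$ of residue characteristic different from $p$. Suppose that $Y_{\overline F}$ has disjoint affinoid charts whose reductions are birational to smooth curves $Y_j$, and that the genera of the $Y_j$ add up to the genus of $Y$. Then $\Jac Y$ has potentially good reduction and
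\[
V_p(\Jac Y)\simeq\bigoplus_jV_p(\Jac Y_j).
\]
This isomorphism respects automorphisms of $Y$. It also respects $G_F$, which acts on the right through its action on the coordinates of the charts.

\begin{proposition}\label{P:two}
We have $\Tr\rho(\Frob_2)=0$.
\end{proposition}

\begin{proof}
We know that $v_2(s)\ne0$ and that $s$ is an $11$th power. After rescaling $y$ by a rational number, the equation of $C$ reduces modulo $2$ to
\[
y^{11}=u^{-1}(1-u)^{-3}\quad\text{if }v_2(s)>0,\qquad y^{11}=u^2(1-u)^{-3}\quad\text{if }v_2(s)<0.
\]
This gives a chart over $|u|=1$ with reduction of genus $5$. Its image under $w$ is a second such chart. Both reductions are quotients of the Fermat curve of degree $33$, which is the Hermitian curve over $\F_{1024}$. So the Frobenius of $\F_{1024}$ acts on their Jacobians as $-32$. Hence $\rho(\Frob_2)^2=-32$. Since $\det\rho(\Frob_2)=32$, the Cayley--Hamilton theorem gives the result.
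\end{proof}

\section{Conductor and irreducibility}\label{S:local}

We now compute the stable reduction of $C$ at $11$. As Coleman and McCallum~\cite{CM} did for Fermat quotients, we look in small discs around the critical points of $f$. Related local types, for other hypergeometric parameters, appear in \cite[Theorem 4.3]{MPV}.

\begin{proposition}\label{P:local}
Assume~\eqref{E:normal}.
\begin{enumerate}[(i)]
\item The conductor exponent of $\rho$ at $\fq$ is $2$ or $3$, and $\rhobar|_{G_{K_\fq}}$ is irreducible.
\item If $11\nmid a$, then $\rhobar|_{G_{L_\fl}}$ is irreducible.
\item If $11\mid a$, then wild inertia acts on $V_k$ by $\kappa^k\oplus\kappa^{-k}$, where $\kappa$ has order $11$. Moreover, $\rho|_{G_{L_\fl}}$ contains the restriction of the character $\psi_0$ by which $G_L$ acts on the $\zeta$-eigenspace of $V_p(J_0)\otimes\Qbar_p$.
\end{enumerate}
\end{proposition}

We have
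\[
\frac{f'(u)}{f(u)}=-\frac{Q(u)}{u(1-u)(1-su)},\qquad Q(u)=su^2-2(2-s)u+1.
\]
The roots of $Q$ are $u_\pm=(2-s\pm\delta)/s$, where $\delta^2=(1-s)(4-s)$. They are interchanged by $w$, so $f(u_+)f(u_-)=1$. Note that $Q(0)=1$ and $Q(1)=sQ(1/s)=3(s-1)$ are units.

\begin{lemma}\label{L:critical}
If $s\equiv6,8,9$ or $10\pmod{11}$, then $u_+$ and $u_-$ are conjugate in the unramified quadratic extension of $\Q_{11}$, and the unit $f(u_+)$ is not congruent to a root of unity modulo $121$.
\end{lemma}

\begin{proof}
One checks that $1/u_\pm=2-s\mp\delta$ and $(1-su_\pm)/(1-u_\pm)=(2+s\mp\delta)/3$. This gives
\[
t:=f(u_+)+f(u_-)=\frac{4(4-s)^3}{27s^2}-2 .
\]
As $3^5\equiv1\pmod{121}$, the $11$th powers in $(\Z/121\Z)^*$ are the ten classes $\pm3^k$. So $s$ is known modulo $121$, and we obtain the following table.
\[
\begin{array}{l|rrrr}
s\bmod 11&6&8&9&10\\ \hline
s\bmod 121&-27&-3&9&-1\\
\delta^2\bmod 11&10&6&7&10\\
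t\bmod121&56&39&50&21\\
t^2\bmod121&111&69&80&78
\end{array}
\]
In each case $\delta^2$ is a non-residue, which proves the first claim. Suppose that $f(u_+)$ is congruent to a root of unity $\xi$ modulo $121$. Then $\xi$ has norm $1$, so $\xi^{12}=1$ and $t^2\equiv0,1,3$ or $4\pmod{121}$. The table excludes this.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:local}]
Put $\lambda=\zeta-1$ and normalize $v(11)=1$, so that $v(\lambda^{11})=11/10$. The polynomial $((1+\lambda W)^{11}-1)/\lambda^{11}$ is integral and reduces to $W^{11}-W$.

\emph{Case 1: $s\equiv6,8,9,10$.} Let $u_0=u_\pm$. Since $Q$ has simple roots modulo $11$, we have
\[
f(u_0+X)/f(u_0)=1+c_2X^2+c_3X^3+\cdots
\]
with integral coefficients and $c_2$ a unit. The substitution
\begin{equation}\label{E:chart}
u=u_0+\lambda^{11/2}Z,\qquad y=f(u_0)^{1/11}(1+\lambda W)
\end{equation}
gives a chart with reduction $W^{11}-W=\bar c_2Z^2$, of genus $5$. The two charts account for the genus of $C$, and each contributes a line to $V_k$. Wild inertia fixes $\lambda^{1/2}$ and multiplies $f(u_0)^{1/11}$ by powers of $\zeta$. It therefore acts on each reduction through powers of $[\zeta]$, and on $V_k$ by $\kappa^k\oplus\kappa^{-k}$, where $\kappa$ is the Kummer character of $f(u_+)$.

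By Lemma~\ref{L:critical}, $f(u_+)$ is a root of unity times a unit $\nu$ such that $\nu-1$ has $\lambda$-adic valuation $10$. Hence $\kappa$ has order $11$, and its ramification break over $L_\fl$ is $11-10=1$. Over $K_\fq$ the break is $1/2$. Thus $\rho$ has Swan conductor $1$ and conductor exponent $3$. A Frobenius element of $G_{L_\fl}$ inverts $f(u_+)$, so it conjugates $\kappa$ to $\kappa^{-1}$. These two characters remain distinct modulo $p$, and so $\rhobar|_{G_{L_\fl}}$ is irreducible.

\emph{Case 2: $s\equiv0$.} Here $v(s)\ge11$, and $Q$ has a simple root $u_0\equiv1/4\pmod s$ in $\Z_{11}$. The chart~\eqref{E:chart} and its image under $w$ again have reductions of genus $5$. Now $s^2$ is an $11$th power and
\[
s^2f(u_0)\equiv 256/27\equiv5\pmod{121},
\]
which is not of the form $\pm3^k$. So wild inertia acts as in Case~1, and the conductor exponent is $3$. An element of $G_{K_\fq}$ that inverts $\zeta$ conjugates $\kappa$ to $\kappa^{-1}$. Hence $\rhobar|_{G_{K_\fq}}$ is irreducible.

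On the disc $|u|\le1$, the function $s^{-2}(1-su)^3$ has an analytic $11$th root over $\Q_{11}$. Above this disc, $C$ and $C_0$ are therefore isomorphic over $\Q_{11}$, compatibly with $[\zeta]$. The chart~\eqref{E:chart} accounts for the whole genus of $C_0$, and (iii) follows.

\emph{Case 3: $s\equiv4$.} Now $Q\equiv(2u+1)^2\pmod{11}$. For $u_0=-1/2$ we get
\[
f(u_0+X)/f(u_0)=1+c_1X+c_2X^2+c_3X^3+\cdots\in\Z_{11}[[X]],
\]
where $11$ divides $c_1$ and $c_2$ but not $c_3$. Put $u=u_0+\lambda^{11/3}Z$ and $y=f(u_0)^{1/11}(1+\lambda W)$. Since $1+11/30>11/10$, the reduction is $W^{11}-W=\bar c_3Z^3$, of genus $10$. The group $\mu_3$ acts on this curve by scaling $Z$, and each of its two non-trivial characters occurs once in $V_1$.

It follows that the inertia group of $L_\fl$ acts on $V_1$ by $\kappa\otimes(\chi\oplus\chi^{-1})$, where $\kappa^{11}=1$ and $\chi$ is tame of order $3$. Since $\det\rho$ is unramified at $\fq$, we have $\kappa=1$. So the conductor exponent is $2$. Frobenius conjugates $\chi$ to $\chi^{11}=\chi^{-1}$. As $p\ne3$, we conclude that $\rhobar|_{G_{L_\fl}}$ is irreducible.
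\end{proof}

\section{Modularity and level lowering}\label{S:LL}

\begin{proposition}\label{P:modular}
The representation $\rho$ is modular.
\end{proposition}

\begin{proof}
By \cite[Theorem A]{MPV}, the motive $\mathcal H$ is modular over $K$ provided that $s\notin\{0,1,2^{\pm1},4^{\pm1},(4/3)^{\pm1}\}$ and $1-s$ is not a square in $L$. The first condition holds because $s$ is an $11$th power different from $0$ and $1$.

Suppose that $1-s=c^p/b^{11}$ is a square in $L$. Then $bc$ or $-11bc$ is a square in $\Q$. Since $c$ is coprime to $11b$, one of $\pm c$ is a square. This gives a non-trivial primitive solution of $x^{11}+y^{11}=z^2$, contrary to~\cite{DM}.

So $\mathcal H$ is modular. As $\rho|_{G_L}$ is irreducible, $\rho$ or $\rho\otimes\eta$ is a realization of $\mathcal H$, and the result follows.
\end{proof}

We use the level lowering theorems of Fujiwara, Jarvis and Rajaei \cite{Fuj,Jar,Raj}, combined as in the proof of \cite[Theorem 7]{FS}. For our $K$ and $p$ they read as follows. Let $h$ be a newform of level $\fq^m\mathfrak n$, with $\mathfrak n$ squarefree and coprime to $\fq$. Suppose that a mod $p$ representation attached to $h$ is irreducible, unramified outside $11p$ and finite above $p$. Then it arises from a newform of level dividing $\fq^m$.

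\begin{theorem}\label{T:LL}
There are a newform $g$ of level $\fq^2$ or $\fq^3$, supercuspidal at $\fq$, and a prime $\fP\mid p$ of $\Qbar$ such that $\rhobar\simeq\rhobar_{g,\fP}$ and $a_2(g)\equiv0\pmod\fP$.
\end{theorem}

\begin{proof}
Propositions~\ref{P:GP}, \ref{P:local}(i) and~\ref{P:modular} allow us to lower the level to a divisor of $\fq^3$. The resulting form is supercuspidal at $\fq$ because $\rhobar|_{G_{K_\fq}}$ is irreducible. The congruence is Proposition~\ref{P:two}.
\end{proof}

\section{The elimination step}\label{S:elim}

The goal of this section is the following theorem.

\begin{theorem}\label{T:spectrum}
Let $g$ be a newform of level $\fq^2$ or $\fq^3$ that is supercuspidal at $\fq$.
\begin{enumerate}[(i)]
\item Either $g$ has CM by $L$, or $a_2(g)\in\{\pm11,\ \pm\sqrt{42},\ \pm4\pm3\sqrt3\}$.
\item If $\fP\nmid11$ is a prime of $\Qbar$ and $a_2(g)\equiv0\pmod\fP$, then $g$ is congruent modulo $\fP$ to a newform of the same level with CM by $L$.
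\item The newforms of level $\fq^3$ with CM by $L$ are the fifteen forms of Lemma~\ref{L:CM}.
\end{enumerate}
\end{theorem}

\subsection{The CM forms}

Identify $\Gal(L/\Q)$ with $\F_{11}^*$. For a CM type $\Phi\subset\F_{11}^*$ write $\alpha^\Phi=\prod_{k\in\Phi}\sigma_k(\alpha)$. We have $(\calO_L/\fl^2)^*=\F_{11}^*\times\langle\zeta\rangle$. Let $\theta_\Phi$ be the character of this group that is the Legendre symbol on $\F_{11}^*$ and sends $\zeta$ to $(\zeta^\Phi)^{-1}$.

A unit $\alpha$ of $K$ satisfies $\alpha^\Phi=N_{K/\Q}(\alpha)\equiv\alpha^5\pmod\fq$, and $\calO_L^*=\langle\zeta\rangle\calO_K^*$. Hence
\[
\psi_\Phi(\alpha\calO_L)=\alpha^\Phi\theta_\Phi(\alpha)
\]
is a well-defined Hecke character. Its restriction to $K$ is $\eta$ times the norm. So its automorphic induction is a newform $g_\Phi$ with CM by $L$, and $a_2(g_\Phi)=0$ because $2$ is inert in $L$.

\begin{lemma}\label{L:CM}
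Exactly fifteen of the newforms $g_\Phi$ have level $\fq^3$. The character $\psi_0$ of Proposition~\ref{P:local} is one of the $\psi_\Phi$, and no other $\psi_\Phi$ agrees with it modulo $p$ on $G_{L_\fl}$.
\end{lemma}

\begin{proof}
The level of $g_\Phi$ is $\fq^3$ unless $\zeta^\Phi=1$. This happens only for $\Phi=\pm\{1,-2,3,4,5\}$. Since $g_\Phi=g_{\Phi'}$ exactly when $\Phi'=\pm\Phi$, the other thirty types give fifteen newforms.

The values of $\psi_0$ are the negatives of Jacobi sums~\cite{Weil}. Like those of $\psi_\Phi$, they are congruent to $1$ modulo $\fl^2$. By Stickelberger's theorem, $\psi_0=\psi_{k\Phi_0}$ for some $k$, where $\Phi_0=\{1,3,6,7,9\}$.

The local component of $\psi_\Phi$ at $\fl$ takes the values $\zeta^\Phi$ at $\zeta$ and $(\zeta-\zeta^{-1})^\Phi=\pm\sqrt{-11}$ at $\zeta-\zeta^{-1}$. Both are determined by their reductions modulo $p$. It remains to see that these two values characterize $k\Phi_0$, and by Galois conjugation we may take $k=1$. The types with $\zeta^\Phi=\zeta^{\Phi_0}=\zeta^4$ are
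\[
\Phi_0,\qquad\{1,2,3,4,5\},\qquad\{4,6,8,9,10\}.
\]
The sign of $(\zeta-\zeta^{-1})^\Phi$ is governed by the parity of the number of elements of $\Phi$ greater than $5$. This number is odd only for $\Phi_0$.
\end{proof}

\subsection{A Hecke graph}

Let $D_0$ be the quaternion algebra over $\Q$ ramified at $11$ and $\infty$. Then $D=D_0\otimes K$ is ramified exactly at $\fq$ and the real places, and $\Delta=\Gal(K/\Q)$ acts on it. Choose a maximal order $R_0\subset D_0$ containing a primitive cube root of unity $\omega$. Let $R$ be the maximal order of $D$ that agrees with $R_0\otimes\calO_K$ away from $\fq$. It is stable under $\Delta$. Let $P$ be the maximal ideal of $R_\fq$, and put
\[
U=\{x\in\widehat R^*:x_\fq\in1+P^2\},\qquad X=D^*\backslash\widehat D^*/\widehat K^*U .
\]
The finite set $X$ carries compatible actions of $\Delta$ and, on the right, of
\[
G=R_\fq^*/\calO_{K_\fq}^*(1+P^2)=N\rtimes\mu_{12}.
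\]
Here $N=(1+P)/(1+P^2)\simeq P/P^2$ is a one-dimensional vector space over $\F_{121}$. The group $\F_{121}^*/\F_{11}^*\simeq\mu_{12}$ acts on $N$ by multiplication by the elements of norm $1$. We lift it to $G$ using the roots of unity of $\Q_{11}(\omega)$, so that it is fixed pointwise by $\Delta$. The action of $\Delta$ on $N$ is $\F_{121}$-linear. It is faithful, because $\Delta$ acts faithfully on $\fq/\fq^2$. Thus $\Delta$ acts on $N$ as $\mu_5$. By a \emph{line} in $N$ we mean a subgroup of order $11$.

Let $T$ be the Hecke operator at $2$ on functions on $X$. It is the adjacency operator of a $33$-regular graph, possibly with multiple edges, and it commutes with $G$ and $\Delta$. The function $\varepsilon=\eta\circ\nrd:X\to\{\pm1\}$ transforms under $G$ by the quadratic character of $\mu_{12}$. Since $2$ is inert in $L$, it takes opposite values at neighbouring vertices.

\begin{lemma}\label{L:orbits}
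The operator $T$ is symmetric. The set $X$ consists of two $G$-orbits $X_A$ and $X_B$. The first is the orbit of the class $x_0$ of $1$, whose stabilizer is $\mu_3$. The stabilizers in $X_B$ are dihedral of order $22$. A vertex of $X_A$ has $30$ neighbours in $X_A$ and $3$ in $X_B$. A vertex of $X_B$ has $22$ neighbours in $X_A$ and $11$ in $X_B$.
\end{lemma}

\begin{proof}
The $G$-orbits correspond to the right ideal classes of $R$. The stabilizers are the images of the groups $\Gamma=R'^*/\calO_K^*$, where $R'$ runs over the associated left orders. Totally positive units of $K$ are squares, so $\Gamma$ is represented by roots of unity. These have degree at most $2$ over $K$, and so the non-trivial elements of $\Gamma$ have order $2$, $3$ or $11$.

If $\xi\in D$ is a primitive $11$th root of unity, then $\xi-1$ is a uniformizer of $D_\fq$. Hence $\Gamma$ injects into $G$, which implies that $T$ is symmetric. As $\Gamma$ also embeds in $\mathrm{SO}(3)$, it is cyclic of order $1$, $2$, $3$ or $11$, or dihedral of order $22$.

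We have $\zeta_K(-1)=-20/33$. Eichler's mass formula \cite[Chapter 26]{Voi} gives
\[
\sum\frac1{\#\Gamma}=2^{-4}\cdot\frac{20}{33}\cdot(11-1)=\frac13+\frac1{22}.
\]
The order $R$ contains $\omega$, so it contributes $1/3$. Thus there is exactly one other class, and it has $\#\Gamma=22$. In particular $\#X_A=484$ and $\#X_B=66$.

On $G$-invariant functions, $T$ has the eigenvalue $33$. Its other eigenvalue comes from the base change to $K$ of the classical newform of level $11$, and equals $(-1+i)^5+(-1-i)^5=8$. Let $m$ be the number of neighbours in $X_B$ of a vertex of $X_A$, and define $m'$ in the same way with $A$ and $B$ interchanged. Then $m+m'=33-8$ and $484m=66m'$, so $m=3$ and $m'=22$.
\end{proof}

Let $\iota\in\mu_{12}$ have order $4$ and put $x_k=x_0\iota^k$ for $k\in\Z/4\Z$. Then $X_A$ is the union of the four free $N$-orbits $x_kN$, and $\varepsilon$ alternates on them. The set $X_B$ is the union of six $N$-orbits. Their stabilizers are six distinct lines, forming one of the two orbits of $(\F_{121}^*)^2=\mu_{12}\F_{11}^*$ on the twelve lines of $N$.

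For a character $\beta$ of $N$, let $M_\beta$ be the space of functions $\varphi$ on $X$ with $\varphi(xn)=\beta(n)\varphi(x)$. The non-trivial characters fall into two orbits of size $60$ under $(\F_{121}^*)^2$, which we call \emph{classes}. In one class $\ker\beta$ is among the six lines above, and $\dim M_\beta=5$. In the other, $\dim M_\beta=4$.

\begin{lemma}\label{L:edges}
\leavevmode
\begin{enumerate}[(i)]
\item There is a non-zero $\nu\in N$ such that the neighbours of $x_0$ in $x_1N$ are the fifteen points $x_1n$ with $n\in\mu_{15}\nu$.
\item Let $x\in X_B$ have stabilizer $\ell$ in $N$. Its neighbours form three free $\ell$-orbits. One lies in $X_B$, and the other two lie in $x_kN$ and $x_{k+2}N$ for some $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The thirty neighbours of $x_0$ in $X_A$ lie in $x_1N\cup x_3N$. By symmetry of $T$ and translation by $\iota$, there are fifteen in each of these orbits. The group $\mu_3\times\Delta$ fixes $x_0$ and $x_1$, and acts on $N$ as $\mu_{15}$. So either (i) holds, or $x_1$ is a neighbour of multiplicity $15$. In the second case, $30$ would be an eigenvalue of $T$ on the four-dimensional spaces $M_\beta$. These consist of cusp forms, so this contradicts the Ramanujan bound $2\sqrt{32}$.

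(ii) No neighbour of $x$ lies in $xN$, so $\ell$ acts freely on the neighbours. An involution in the stabilizer of $x$ maps to $\iota^2$ in $\mu_{12}$, and so it interchanges $x_kN$ and $x_{k+2}N$.
\end{proof}

\subsection{Gaussian periods}

For $y\in\F_{121}^*$ put $e(y)=\sum_{h\in\mu_{15}}\zeta^{\Tr(hy)}$, where $\Tr$ is the trace to $\F_{11}$. Let $j\in\F_{121}$ satisfy $j^2=-1$.

\begin{lemma}\label{L:periods}
If $y$ is a square, then $\{|e(y)|,|e(jy)|\}=\{3\sqrt3,4\}$. Otherwise $|e(y)|=|e(jy)|=\sqrt5$.
\end{lemma}

\begin{proof}
Since $e(-y)=\overline{e(y)}$, the number $|e(y)|$ depends only on the image of $y$ in the cyclic group $\F_{121}^*/\mu_{30}$ of order $4$. The squares in this group are represented by $1$ and $j$. The two non-squares are interchanged by $y\mapsto y^{11}$, which does not change $e(y)$.

The sum $\sum_{h\in\mu_5}\zeta^{ht}$ equals $5$, $\gamma=(-1+\sqrt{-11})/2$ or $\bar\gamma$, according as $t$ is zero, a residue or a non-residue. We obtain $e(y)$ by adding these sums over the three traces $t=\Tr(hy)$ with $h\in\mu_3$. Every non-zero triple with sum zero arises from some $y$.

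For $y=1$ the triple is $(2,-1,-1)$, and $e(y)=3\bar\gamma$. For $y=j$ it has the form $(0,t,-t)$, and $e(y)=4$. The triple $(1,2,8)$ gives $\gamma+2\bar\gamma$. This has absolute value $\sqrt5$, so it belongs to a non-square.
\end{proof}

Let $\beta\neq1$, and define $y\in\F_{121}^*$ by $\beta(h\nu)=\zeta^{\Tr(hy)}$ for $h\in\F_{121}$. As coordinates on $M_\beta$ we take the values $\varphi(x_k)$ and, if $\dim M_\beta=5$, the value at a point of $X_B$ fixed by $\ker\beta$. Let $T_A$ be the $4\times4$ block of the matrix of $T$ indexed by the $x_k$. By Lemma~\ref{L:edges}(i), for a suitable choice of $j$,
\[
(T_A\varphi)(x_k)=e_k\varphi(x_{k+1})+\bar e_{k-1}\varphi(x_{k-1}),\qquad e_k=e(j^ky).
\]
We have $e_{k+2}=\bar e_k$, so $e_0e_1e_2e_3>0$. Conjugating by a diagonal matrix, we may therefore replace each $e_k$ by $|e_k|$. The eigenvalues are then $\pm|e_0|\pm|e_1|$. By Lemma~\ref{L:periods}, the spectrum of $T_A$ is
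\begin{equation}\label{E:block}
\{\pm4\pm3\sqrt3\}\ \text{ if $y$ is a square},\qquad\{0,0,\pm2\sqrt5\}\ \text{ otherwise}.
\end{equation}

\subsection{Proof of Theorem~\ref{T:spectrum}}

By the Jacquet--Langlands correspondence, $g$ gives an irreducible representation $\pi_g$ of $D_\fq^*/K_\fq^*(1+P^2)$ inside the functions on $X$. On it, the Hecke operators away from $\fq$ act by the eigenvalues of $g$.

\emph{Level $\fq^2$.} Here $N$ acts trivially on $\pi_g$, and $\mu_{12}$ acts by $\chi\oplus\chi^{-1}$ with $\chi^2\ne1$. We have $X_A/N=\mu_{12}/\mu_3$ and $X_B/N=\mu_{12}/\mu_2$. So $\chi$ has order $3$, $4$ or $6$, and it occurs exactly once in the functions on $X/N$.

If $\chi$ has order $4$, then multiplication by $\varepsilon$ preserves $\pi_g$. Hence $g=g\otimes\eta$, and $g$ has CM by $L$. If $\chi$ has order $3$ or $6$, then the eigenfunction is supported on $X_B$. By Lemma~\ref{L:edges}(ii), the real number $a_2(g)$ is $11$ times a root of unity, so $a_2(g)=\pm11$. This proves (i) and (ii) in level $\fq^2$.

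\emph{Level $\fq^3$.} Here $N$ acts non-trivially. A uniformizer $\Pi$ of $D_\fq$ acts on $N=\F_{121}\Pi$ by $h\Pi\mapsto h^{11}\Pi$. It therefore fixes a character $\beta\ne1$ exactly when $\ker\beta=\F_{11}j\Pi$. In particular every $\beta\neq1$ is fixed by some uniformizer $\Pi_\beta$. By Clifford theory, $\pi_g$ has dimension $12$, and it contains each character in a $\mu_{12}$-orbit once.

Suppose that $g$ has CM by $L$ and that $\beta$ occurs in $\pi_g$. Twisting by $\eta\circ\nrd$ cannot change the eigenvalue of $\Pi_\beta$ on the $\beta$-eigenline, so $\eta_\fq(\nrd\Pi_\beta)=1$. This sign is different on the two classes of characters. Hence all the forms with CM by $L$ belong to a single class.

The fifteen forms of Lemma~\ref{L:CM} contribute $15\cdot12=180$ dimensions to the kernel of $T$ on the sixty spaces $M_\beta$ of that class. By~\eqref{E:block}, the kernel of $T$ on $M_\beta$ has dimension at most $3$. Equality requires that $\dim M_\beta=5$ and that $y$ is a non-square. We draw two conclusions.
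\begin{enumerate}[(a)]
\item In the class of the CM forms, $\dim M_\beta=5$ and $y$ is a non-square. The kernel of $T$ on $M_\beta$ has dimension $3$ and is spanned by eigenfunctions of the $g_\Phi$.
\item In the other class, $\dim M_\beta=4$ and $y$ is a square. The eigenvalues of $T=T_A$ are $\pm4\pm3\sqrt3$.
\end{enumerate}
Part (iii) follows from (a). In case (b) we have $(3\sqrt3+4)(3\sqrt3-4)=11$, so $a_2(g)$ is a unit outside $11$. Both (i) and (ii) then hold for $g$.

Consider case (a). By Lemma~\ref{L:edges}(ii), the fifth row of $T$ has exactly two non-zero entries. They lie off the diagonal, and each is $11$ times a root of unity. By symmetry, the transposed entries are the inverses of these roots of unity. Hence
\[
\Tr T=0\qquad\text{and}\qquad\Tr T^2=8\cdot5+4\cdot11=84
\]
on $M_\beta$. The two non-zero eigenvalues are thus $\pm\sqrt{42}$, which completes the proof of (i).

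Finally, let $\Lambda\subset M_\beta$ be the lattice of $\fP$-integral functions, over a sufficiently large number field. Put $\Lambda_0=\Lambda\cap\ker T$. This is a direct summand of rank $3$, stable under the Hecke operators. The matrix of $T$ has a $2\times2$ minor equal to $-11$. As $\fP\nmid11$, the kernel of $T$ on $\Lambda/\fP\Lambda$ is therefore exactly $\Lambda_0/\fP\Lambda_0$. If $a_2(g)\equiv0\pmod\fP$, then a primitive eigenfunction of $g$ in $\Lambda$ reduces into this kernel. By the Deligne--Serre lemma \cite[Lemme 6.11]{DS}, the eigenvalues of $g$ are congruent to those of an eigenfunction in $\Lambda_0$, that is, to those of some $g_\Phi$. This proves (ii). \qed

\begin{remark}
The eigenvalues $\pm11$ are those of the base changes to $K$ of the non-CM elliptic curves of conductor $121$ with potentially good reduction. This gives an independent check in level $\fq^2$.
\end{remark}

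\section{Reduction to CM forms and proofs of the main results}\label{S:proofs}

\subsection{Proof of Theorem~\ref{T:CM}}

Arrange that~\eqref{E:normal} holds. By Theorems~\ref{T:LL} and~\ref{T:spectrum}(ii), the irreducible representation $\rhobar$ arises from a newform with CM by $L$ of level $\fq^2$ or $\fq^3$. In particular $\rhobar|_{G_L}$ is reducible. Proposition~\ref{P:local}(ii) now forces $11\mid a$.

By Proposition~\ref{P:local}(iii), $\rhobar$ is wildly ramified at $\fq$. So the level is $\fq^3$, and the newform is some $g_\Phi$. Then $\rhobar|_{G_L}\simeq\bar\psi_\Phi\oplus\bar\psi_{-\Phi}$, and by the same proposition one of these two characters agrees with $\bar\psi_0$ on $G_{L_\fl}$. Lemma~\ref{L:CM} gives $\psi_0=\psi_{\pm\Phi}$. Hence $\rhobar$ is induced from $\bar\psi_0$, and so $\rhobar_{J,\fp}\simeq\rhobar_{J_0,\fp}$. \qed

\subsection{Proof of Theorem~\ref{T:main}}

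We may assume that $n=p$ is prime. There are no non-trivial primitive solutions for $p=2,3$ by~\cite{DM}, and none for $p=11$ by Fermat's Last Theorem. For the other primes, $2\mid ab$ by Theorem~\ref{T:BCDF} and $11\mid ab$ by Theorem~\ref{T:CM}. \qed

\subsection{Proof of Corollary~\ref{C:conditional}}

Suppose that a solution exists with $p>11$, and order it so that $11\mid a$. By Theorem~\ref{T:CM}, the image of $\rhobar_{J,\fp}$ lies in the normalizer of a Cartan subgroup. To contradict Conjecture~\ref{C:Cartan} for large $p$, we must check that $E=\End_{\overline K}(J)\otimes\Q$ equals $K$. The need for such a check is pointed out in~\cite{CPV}.

At a prime dividing $c$, the reduction of $J$ is a torus of dimension $5$. The action on its character group gives $K\subset E\subset M_5(\Q)$. Since $[K:\Q]$ is prime, $E=K$ or $E=M_5(\Q)$. In the second case $J$ is geometrically isogenous to the fifth power of an elliptic curve. Then $V_1$ and $V_2$ are isomorphic on an open normal subgroup of $G_L$. They are irreducible on that subgroup, so each is a twist of the other by a character. But by Proposition~\ref{P:local}(iii), the ratio of the two characters of wild inertia is $\kappa^{\pm2}$ on $V_1$ and $\kappa^{\pm4}$ on $V_2$. This is impossible, as $\kappa$ has order $11$. Hence $E=K$. \qed

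\end{document}
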